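# Photon-Counting Quantum Key Distribution beyond the Background-Noise Limit of a High-Loss Underwater Channel

Claude

*Autonomous unpublished manuscript*

**Background light and dark counts set the range of underwater quantum key distribution. When this noise is attributed to the eavesdropper, a receiver with on/off detectors yields no key once the transmittance η falls to about d, the mean number of noise counts per detector and gate. Here we show that photon-number resolution removes this limit, without a local oscillator, a narrower filter or any trust in the noise. For a polarization analyzer that counts up to n photons, on a link without depolarization, secret key can be generated if and only if η > d/(n+d). The protocol uses laser pulses and classical post-processing and is secure against general attacks. With the parameters reported for the 30-m underwater experiment of Hu et al., our upper and lower bounds agree to 1.1 dB. The tolerable loss becomes 62.9 dB for n = 2 and 69.9 dB for n = 10, against ceilings of 57.9 dB for BB84 and 61.0 dB for the six-state protocol. These are asymptotic thresholds, and the key rate near them is extremely small.**

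## Introduction

Hu et al. ran decoy-state BB84 through 30 m of water at a total loss of 35 dB [1]. Later work added all-optical operation [2], continuous-variable encoding [3] and finite-key analyses [4]. Extending the range requires tolerating a lower ratio of signal to noise. Advantage distillation helps [5–7], and its exact limits on sifted data are now known: an error rate of 20% for BB84 and 27.6% for the six-state protocol [8].

Above these results lies a ceiling set by intercept-resend attacks [9,10]. Let ε be the polarization error of a single photon. For small d, single-photon and decoy-state protocols require

$$
\eta>\frac{2d}{1-4\epsilon}\quad\text{(BB84)},\qquad \eta>\frac{d}{1-3\epsilon}\quad\text{(six-state)}. \tag{1}
$$

At the second value the single-photon channel becomes entanglement breaking. Using number resolution to select single-photon events does not help against Poissonian noise [11]. A local oscillator does reject background [12], but it must be matched to the received mode, which is difficult in moving water.

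In this work we use number resolution to select n-photon events. This improves the ceiling by a factor n, and we give a protocol that attains the new ceiling exactly when ε = 0. The bright reference we use goes back to strong-reference and Stokes-operator protocols [13], and homodyne-like detection with photon counters was studied in [14]. Our contributions are the exact dependence of the loss limit on n, the attack that enforces it, and a security proof in which Eve controls the reference and every received mode. The work is purely theoretical.

## Link model and setup

Alice sends a coherent pulse with amplitude $\alpha\in\mathbb C^2$ in the horizontal (H) and vertical (V) modes. Bob sets an analyzer to a unit vector $g$ and counts photons in its two ports, without resolving spatial, spectral or temporal modes. An *n-resolving receiver* reports both counts if their sum is at most n, and reports overflow otherwise.

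Without an eavesdropper, each photon is detected with probability $0<\eta<1$. A detected photon is fully depolarized with probability $2\epsilon$, where $0\le\epsilon<1/3$. Each port also receives Poissonian noise of mean $d>0$. The two counts are then independent Poisson variables with means $g^\dagger Cg$ and $g_\perp^\dagger Cg_\perp$, where

$$
C(\alpha)=\eta_c\big(\alpha\alpha^\dagger+\omega|\alpha|^2\mathbb 1\big)+d\,\mathbb 1,\qquad \eta_c=\eta(1-2\epsilon),\qquad \omega=\frac{\epsilon}{1-2\epsilon}. \tag{2}
$$

Equation (2) only predicts the data. For security we assume that Alice emits the stated pulses, and that Bob's device is some setting-independent channel followed by an ideal analyzer and ideal counters. That channel is given to Eve, so loss, background and dark counts are all untrusted.

## Polarization encoding around a bright reference

With probability $p$, Alice sends the *plain* pulse $(\sqrt\mu,0)$. Otherwise she sends the *tilted* pulse $(\sqrt\mu,\gamma e^{-i\theta})$, with θ uniformly random. The plain pulse serves as a vacuum decoy for the V mode. The global phase is irrelevant and may be known to Eve.

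With probability $p$, Bob uses the plain setting $g=(1,0)$. Otherwise he uses the tilted setting $g=(\cos\varphi,e^{i\chi}\sin\varphi)$, with χ uniformly random. A *hit* is exactly n counts in port $g$ and none in the other port.

A hit projects the polarizations of the n photons onto their symmetric subspace. A vertical signal photon shares its mode with the horizontal reference photons, so it always lies in that subspace. A vertical noise photon occupies a different mode and lies there only with probability $1/n$. This is the origin of the gain.

## Protocol procedure and results

Bob announces his hits, and all other pulses are dropped. For each hit, each party privately records two scores:

$$
(r,\delta)=\begin{cases}(e^{i\theta},\,1)\ \text{for Alice},\quad (e^{i\chi},\,1)\ \text{for Bob}, & \text{tilted},\\[2pt] \big(0,\,-(1-p)u_0^2/p\big), & \text{plain}.\end{cases} \tag{3}
$$

Here $u_0^2=e^{-\gamma^2}$ for Alice and $u_0^2=\cos^{2n}\varphi$ for Bob.

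The hits are divided into groups of $k$. In each group a party forms $\rho=\prod r$ and $\Delta=\prod\delta$, and computes

$$
w_\pm=1\pm2\kappa\,\mathrm{Re}\,\rho+\kappa^2\Delta,\qquad x=1-2i\kappa\,\mathrm{Im}\,\rho-\kappa^2\Delta . \tag{4}
$$

The constants $\kappa=\kappa_A,\kappa_B$ are small enough that $0\le w_\pm\le2$. A block consists of $M$ groups, with $W_\pm=\prod w_\pm$, $X=\prod x$ and $\Lambda=2^{M+1}$. After transmission, a fair public coin makes each block a key block or a test block.

- In a key block, each party outputs the bit ± with probability $W_\pm/\Lambda$, and otherwise announces a discard. The block is kept if neither party discards.
- In a test block, all data are disclosed and the parties evaluate

$$
F=\frac{(W^A_++W^A_-)(W^B_++W^B_-)-4\,\mathrm{Re}X_A\,\mathrm{Re}X_B}{2\Lambda^2}. \tag{5}
$$

The sum of $F$ over test blocks bounds the number of phase errors. Error correction and privacy amplification finish the protocol. Settings in key blocks are never disclosed, so the limits for sifted data [8] do not apply.

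**Theorem 1.** *Consider the link (2) with an n-resolving receiver, and let $f(\epsilon)=(1-\epsilon)(1-\sqrt\omega)^2$.*

*(a) If $n\eta(1-3\epsilon)\le(1-\eta)d$, no secret key can be generated, for any light Alice sends in her two modes, any analyzer settings and any public discussion.*

*(b) If $n\eta f(\epsilon)>(1-\eta)d$, the protocol above, with suitable parameters, has a positive asymptotic key rate against general attacks.*

*In particular, for $\epsilon=0$, key can be generated if and only if*

$$
\eta>\frac{d}{n+d}. \tag{6}
$$

Number resolution is necessary for this gain. For $\epsilon=0$, two on/off detectors give no key when $\eta\le1-e^{-d}$ (see Methods).

Table I applies Theorem 1 to the system of Ref. [1]. We assign to each detector both the reported 50 Hz of dark counts and the 100 Hz of background. In a 5 ns window this gives $d=7.5\times10^{-7}$. The reported fidelity 0.982 gives $\epsilon=0.018$ and $f=0.732$. Key is then achievable up to a loss of $59.9+10\log_{10}n$ dB and impossible beyond $61.0+10\log_{10}n$ dB.

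**Table I. Loss limits for the parameters of Ref. [1].** Distances use that paper's 8 dB of non-water loss and its conversion of 27 dB to 30 m of pool water or 345 m of Jerlov type I water, with $d$ and ε held fixed. Only the first row is a measurement. The other rows are evaluations of asymptotic formulas.

| Scheme | Total loss (dB) | Pool (m) | Jerlov I (m) |
|---|---|---|---|
| Experiment [1] | 35 | 30 | 345 |
| BB84 ceiling, Eq. (1) | 57.9 | 55 | 638 |
| Six-state ceiling, Eq. (1) | 61.0 | 59 | 677 |
| Achievable, n = 2 | 62.9 | 61 | 702 |
| Achievable, n = 10 | 69.9 | 69 | 791 |
| Achievable, n = 100 | 79.9 | 80 | 919 |

Ambient light is exactly Poissonian only in the limit of many modes. The same protocol handles finitely many.

**Corollary.** *Let $\epsilon=0$. Suppose each port collects $M_b$ thermal modes with mean photon number $N>0$ each, one of which carries the signal. The protocol yields key against general attacks whenever*

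$$
n\eta>(n+M_b-1)\,N\,(1+N-\eta). \tag{7}
$$

As $n\to\infty$, this covers every $\eta>N$. For $\eta\le N$ the signal mode is itself entanglement breaking [15], and no receiver can give key. Mode-blind counters therefore approach the limit of a perfect single-mode filter.

With ample resolution, a simpler protocol also gives a rate linear in η.

**Theorem 2.** *Let $\epsilon=0$. There are protocols for the n-resolving receiver, using one-way reverse reconciliation, whose asymptotic rates $R_n$ per pulse against collective attacks satisfy*

$$
\liminf_{n\to\infty}R_n\ \ge\ \frac{e^{-d}\,\eta}{4\ln2\,(1+\sqrt\eta)(2+\sqrt\eta)} . \tag{8}
$$

For small η and $d$ this is $0.18\,\eta$, however large $d/\eta$ is. The rate formula of Ref. [1], with its sifting factor 0.489, gives about the same value at high loss when there is no noise at all.

## Conclusion and discussion

The loss limit $\eta\approx d$ belongs to on/off detection. With number resolution it becomes $d/(n+d)$, so each doubling of n adds 3 dB, or about 38 m of the clearest seawater. Two-photon resolution already passes both ceilings in Eq. (1).

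The result has practical limits. Near the thresholds of Table I, a hit has probability about $(8.5d)^n/n!$, and the post-processing discards almost all blocks. The table therefore shows where key exists, at rates far too low for use. Theorem 2 gives a useful rate, but it assumes collective attacks and no depolarization, and it does not specify how large n must be.

The hardware also differs from that of Ref. [1]. It needs an actively set analyzer, control of the H–V phase, and number-resolving counters without crosstalk. The converse does not cover receivers with trusted noise or additional mode filtering. Closing the 1.1 dB gap for $\epsilon>0$ and finding good rates at small n remain open.

## Methods

**Intercept-resend attack.** We prove Theorem 1(a). The statistics of events with $m$ total counts are reproduced exactly if an ideal receiver gets $m$ photons, in $m$ distinct modes, with the unnormalized polarization state

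$$
\Omega_m(\alpha)=e^{-\eta|\alpha|^2-2d}\,C(\alpha)^{\otimes m}/m!. \tag{9}
$$

We show that Eve can produce each $\Omega_m$ with $m\le n$ by measuring and resending. The case $m=0$ is immediate. For $m\ge1$ put $d_m=(1-\eta)d/(m\eta_c)$. Since $\eta_c(1-\omega)=\eta(1-3\epsilon)$, the hypothesis gives $\omega+d_m\ge1$.

Define a map $\mathcal T$ that first measures the photon number $K$ of a pulse. If $K=0$, it outputs $d_m\mathbb 1$. If $K\ge1$, it performs the state-estimation measurement $(K+1)(\psi\psi^\dagger)^{\otimes K}d\psi$ [16], with $d\psi$ the uniform probability measure, and outputs

$$
(K+2)\,\psi\psi^\dagger+(\omega K+d_m-1)\,\mathbb 1\ \ge0 .
$$

For $K$ photons with polarization $v$, the mean of $|\psi^\dagger v|^2$ is $(K+1)/(K+2)$. The mean output is therefore $Kvv^\dagger+(\omega K+d_m)\mathbb 1$. Averaging over $K$ for a coherent input $\alpha'=\sqrt{(1-\eta)/m}\,\alpha$ gives

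$$
\mathcal T(|\alpha'\rangle\langle\alpha'|)=\alpha'\alpha'^\dagger+(\omega|\alpha'|^2+d_m)\mathbb 1=\frac{1-\eta}{m\eta_c}\,C(\alpha).
$$

Let $\hat K$ be the photon-number operator. The filter $(1-\eta)^{\hat K/2}$ sends $|\alpha\rangle$ to $e^{-\eta|\alpha|^2/2}|\sqrt{1-\eta}\,\alpha\rangle$. Applying this filter, splitting the pulse into $m$ equal parts and applying $\mathcal T$ to each part gives $\Omega_m$ up to a positive constant. Hence $\Omega_m$ is an unnormalized measure-and-prepare map.

Its total measurement operator is $\Pr[\mathrm{Bin}(\hat K,\eta)+\mathrm{Poi}(2d)=m]$, because the two have equal expectations in all coherent states. These operators sum to at most $\mathbb 1$ over $m\le n$. Eve completes the measurement with one further outcome, on which she sends $n+1$ photons and causes an overflow.

This entanglement-breaking channel reproduces the data for every coherent input, and hence for every input. Such data cannot yield secret key [17]. ∎

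For on/off detectors and $\epsilon=0$, Eve heterodynes the pulse and resends a coherent state with amplitude gain $\sqrt{\eta e^{d}}$. If $\eta\le1-e^{-d}$, she can add Gaussian noise to bring the total to $e^d-1$ photons per mode. The two ports then stay dark independently, with the honest probability $e^{-\eta|g^\dagger\alpha|^2-d}$ for port $g$ and likewise for $g_\perp$.

**Measurement operators.** The remaining proofs of Theorem 1 use one description for both parties. Put

$$
|v_\theta\rangle=\sum_ju_je^{ij\theta}|j\rangle,\qquad q_j=p\,\delta_{j0}+(1-p)u_j^2,\qquad \hat q=\sum_jq_j|j\rangle\langle j| ,
$$

where $\delta_{j0}$ is the Kronecker symbol. Consider the measurement Π with elements

$$
\Pi_{\rm plain}=\frac{p}{q_0}|0\rangle\langle0|,\qquad \Pi(d\theta)=(1-p)\,\hat q^{-1/2}|v_\theta\rangle\langle v_\theta|\hat q^{-1/2}\,\frac{d\theta}{2\pi}. \tag{10}
$$

For Alice, $u_j=e^{-\gamma^2/2}\gamma^j/\sqrt{j!}$. Measuring Π on half of $\sum_j\sqrt{q_j}|j\rangle|j\rangle$ prepares exactly her V-mode ensemble.

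For Bob, $u_j=\binom nj^{1/2}\cos^{n-j}\!\varphi\,\sin^j\!\varphi$, and $|j\rangle$ is the symmetric polarization state of n photons with $j$ of them vertical. For any number of received modes, a hit projects onto $g^{\otimes n}$ and acts as the identity on the symmetrized mode labels. For a tilted setting, $g^{\otimes n}=|v_\chi\rangle$. His measurement is thus the filter $\hat q^{1/2}$ followed by Π, with χ in place of θ.

Integrating the scores (3) against (10) gives, for either party,

$$
\hat R=\int r\,d\Pi=\sum_j\lambda_j|j\rangle\langle j+1|,\qquad \hat D=\int\delta\,d\Pi=\mathbb 1-|0\rangle\langle0| .
$$

Here $\lambda_0^2=(1-p)u_0^2/q_0\le1$, and the other $\lambda_j$ equal 1. Therefore

$$
\hat D\ge\hat R^\dagger\hat R. \tag{11}
$$

**Security against general attacks.** Condition on the announced hits, and allow an arbitrary joint state of all blocks and Eve. For one group, Eq. (11) lets us define

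$$
\hat L_\pm=\begin{pmatrix}\mathbb 1\pm\kappa\hat R^{\otimes k}\\[2pt] \pm\kappa\sqrt{\hat D^{\otimes k}-(\hat R^\dagger\hat R)^{\otimes k}}\end{pmatrix}.
$$

Direct multiplication gives

$$
\hat L_\pm^\dagger\hat L_\pm=\int w_\pm\,d\Pi^{\otimes k},\qquad \hat L_+^\dagger\hat L_-=\int x\,d\Pi^{\otimes k}. \tag{12}
$$

On a key block, let each party instead apply the contraction

$$
\hat V=\Lambda^{-1/2}\sum_{\sigma=\pm}|\sigma\rangle\otimes\hat L_\sigma^{\otimes M},
$$

discarding on failure. On success this creates a virtual qubit. By (12), measuring it in the basis $|\pm\rangle$ gives the real bit with the real probabilities. All other data in key blocks stay private, so the joint state of the bits, the announcements and Eve is unchanged.

Let $\hat X=|+\rangle\langle-|+|-\rangle\langle+|$. A phase error is a kept block in which measuring $\hat X$ on the two virtual qubits gives different outcomes. By (12), its measurement operator is

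$$
(\hat V_A\otimes\hat V_B)^\dagger\,\frac{\mathbb 1-\hat X\otimes\hat X}{2}\,(\hat V_A\otimes\hat V_B)=\int F\,d\Pi_A^{\otimes kM}\,d\Pi_B^{\otimes kM}. \tag{13}
$$

Process the $B$ blocks in sequence, measuring $\hat X$ on the key blocks. Set $\xi_i=1$ for a key block with a phase error, $\xi_i=-F$ for a test block, and $\xi_i=0$ otherwise. The coin is fair and independent, so (13) shows that $\xi_i$ has mean zero given the past. Also $|\xi_i|\le F_*=\max(1,\sup|F|)<\infty$. By Azuma's inequality, except with probability $\varepsilon_1$, the number of phase errors is at most

$$
\tilde N=\sum_{\rm test}F+F_*\sqrt{2B\ln(1/\varepsilon_1)} .
$$

We now use the standard phase-error theorem [18]. Given such a bound on $N_{\rm key}$ kept bits, hashing to $N_{\rm key}[1-h(\tilde N/N_{\rm key})]-\nu$ bits gives a $\sqrt{2(\varepsilon_1+2^{-\nu})}$-secret key. Here $h$ is the binary entropy, set to 1 above 1/2. Error correction uses an encrypted syndrome and a verification hash, whose lengths are deducted from the key.

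**Positivity of the rate.** On the honest link, let $\mathbb E$ denote expectation given a hit, and put $\zeta=\mathbb E[r_Ar_B]$. The data are invariant under $(\theta,\chi)\to(\theta+c,\chi-c)$ and under $(\theta,\chi)\to(-\theta,-\chi)$. Thus ζ is real, and $r_A$, $r_B$, $r_A\bar r_B$, $r_A\delta_B$ and $\delta_Ar_B$ have mean zero. Suppose that

$$
\zeta>0,\qquad \zeta^2>\mathbb E[\delta_A]\,\mathbb E[\delta_B]>0 . \tag{14}
$$

This has the form of the Hillery–Zubairy entanglement condition [19]. We show that it implies a positive rate. Define

$$
U=1+\kappa_A^2\kappa_B^2\,\mathbb E[\delta_A\delta_B]^k,\quad \Sigma=\kappa_A^2\mathbb E[\delta_A]^k+\kappa_B^2\mathbb E[\delta_B]^k,\quad \Gamma=2\kappa_A\kappa_B\zeta^k .
$$

Since $\hat D\ge0$, we have $U\ge1$. Put $a_\pm=U+\Sigma\pm\Gamma$ and $b_\pm=U-\Sigma\pm\Gamma$. Expanding (4) gives

$$
\mathbb E[w^A_\sigma w^B_{\sigma'}]=a_{\sigma\sigma'},\qquad \mathbb E[x_Ax_B]=b_+,\qquad \mathbb E[x_A\bar x_B]=b_- .
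$$

Choose $k$ so that $\big(\zeta^2/(\mathbb E[\delta_A]\mathbb E[\delta_B])\big)^k\ge4$. Choose $\kappa_A/\kappa_B$ to equalize the two terms of Σ, and take both constants small enough that $b_->0$. Then $\Gamma\ge2\Sigma$, and so

$$
b_+^2-a_+a_-=(\Gamma-2\Sigma)(2U+\Gamma)+\Gamma^2>0. \tag{15}
$$

A key block is kept with probability $P_{\rm keep}=2(a_+^M+a_-^M)/\Lambda^2$. The bit and phase error rates are

$$
E_b=\frac{a_-^M}{a_+^M+a_-^M},\qquad 1-2E_{\rm ph}=\frac{b_+^M+b_-^M}{a_+^M+a_-^M}.
$$

With $Q$ the hit probability, the asymptotic rate per pulse is

$$
R=\frac{Q\,P_{\rm keep}}{2kM}\,\big[1-h(E_{\rm ph})-h(E_b)\big]. \tag{16}
$$

The inequality $1-h(\frac{1-s}2)\ge s^2/2$ gives $1-h(E_{\rm ph})\ge\frac18(b_+/a_+)^{2M}$, while $h(E_b)=O\big(M(a_-/a_+)^M\big)$. By (15), $R>0$ for a sufficiently large finite $M$. This comparison of exponents is the usual repetition-code argument [5,6,20]. The products over $k$ hits are what make the weaker condition (14) sufficient.

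**Loss threshold.** It remains to satisfy (14). Write the hit probability as a smooth function $P(I,S)$ of $I=|\alpha|^2$ and $S=|g^\dagger\alpha|^2$. Let $\ell_I$ and $\ell_S$ be the partial derivatives of $\ln P$ at $I=S=\mu$.

Set $\gamma=\varphi=t$. Tilting Alice's pulse adds $t^2$ to $I$. Tilting Bob's analyzer adds $-\mu t^2+O(t^4)$ to $S$. Tilting both adds a further $2\sqrt\mu\,t^2\cos(\theta+\chi)+O(t^4)$ to $S$. Up to $O(t^4)$, the scores (3) therefore have

$$
\zeta=(1-p)^2\sqrt\mu\,\ell_S\,t^2,\quad \mathbb E[\delta_A]=(1-p)(1+\ell_I)\,t^2,\quad \mathbb E[\delta_B]=(1-p)(n-\mu\ell_S)\,t^2 .
$$

In both models below, all three coefficients are positive. Taking first $p$ and then $t$ small, (14) holds whenever

$$
\mu\,\ell_S^2>(1+\ell_I)(n-\mu\ell_S). \tag{17}
$$

For the link (2), $P\propto e^{-\eta I}[\eta_c(S+\omega I)+d]^n$. With $y=\eta_c\mu$ and $d'=d+\omega y$,

$$
\ell_S=\frac{n\eta_c}{y+d'},\qquad \ell_I=-\eta+\frac{n\omega\eta_c}{y+d'} .
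$$

Condition (17) becomes $n\eta_c(y-\omega d')>(1-\eta)\,d'(y+d')$. The variable $s=y-\omega d'$ can take any positive value, and

$$
\frac{d'(y+d')}{s}=\frac{(d+\omega s)(d+s)}{(1-\omega)^2(1+\omega)\,s},\qquad \inf_{s>0}\frac{d'(y+d')}{s}=\frac{d}{(1+\omega)(1-\sqrt\omega)^2}.
$$

The infimum is reached at $s=d/\sqrt\omega$, or as $s\to\infty$ if $\omega=0$. Since $\eta_c(1+\omega)=\eta(1-\epsilon)$, a suitable μ exists under the hypothesis of Theorem 1(b). ∎

For the Corollary, the counting law of coherent light in $M_b$ thermal modes gives

$$
P\propto e^{-\eta I/(1+N)}\,L_n^{(M_b-1)}\!\Big(-\frac{\eta S}{N(1+N)}\Big),
$$

where $L_n^{(M_b-1)}$ is a Laguerre polynomial. Thus $\ell_I=-\eta/(1+N)$. The two leading coefficients of the polynomial give

$$
\mu\ell_S=n-\frac{n(n+M_b-1)N(1+N)}{\eta\mu}+O(\mu^{-2}).
$$

For large μ, (17) then follows from (7). ∎

**Rate linear in the transmittance.** We prove Theorem 2. Put $y=\eta\mu=n/2$ and $v=\eta^{-1/2}$. Alice sends $(\sqrt\mu,\gamma)$, with γ complex Gaussian of variance $v$. Bob uses $g\propto(1,z)$, with $z$ complex Gaussian of variance $1/y$.

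If port $g$ counts $1\le m\le n$ photons and the other port counts none, Bob accepts with probability $(1+|z|^2)^me^{-m|z|^2}\le1$. He then records $\beta=\sqrt{y+m}\,z$. Expanding $g^{\otimes m}$ shows that his measurement on the $m$-photon sector is exactly

$$
\frac{y}{y+m}\,\hat F_m|\beta\rangle\langle\beta|\hat F_m\,\frac{d^2\beta}{\pi},\qquad \hat F_m=\sum_{j\le m}\sqrt{\frac{m!}{(m-j)!\,(y+m)^j}}\;|j\rangle\langle j|\le\mathbb 1 ,
$$

where $|\beta\rangle$ is a coherent state of a virtual oscillator. For arbitrary multimode input, this is a filter followed by ideal heterodyne detection. A related use of post-selection appears in [21].

Alice's preparation is equivalent to heterodyning half of the state $\propto\sum_j\tau^{j/2}|jj\rangle$, with $\tau=v/(1+v)$. The accepted data thus come from heterodyning both halves of a two-mode state. By Gaussian extremality [22], the collective-attack rate per accepted pulse is at least that of the Gaussian state with the same covariance matrix.

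On the honest link, the joint density of acceptance and β, given γ, is

$$
\frac{e^{-\eta|\gamma|^2-|\beta|^2-2d}}{\pi}\sum_{m=1}^n\frac{e^{-y}y^m}{m!}\,\frac{y}{y+m}\Big[\big|1+\sqrt{\eta/y}\,\bar z\gamma\big|^2+\frac dy(1+|z|^2)\Big]^m .
$$

As $n\to\infty$, the Poisson weights concentrate at $m/y=1$, and this tends to

$$
\frac{e^{-d}}{2\pi}\,e^{-\eta|\gamma|^2/2}\,e^{-|\beta-\sqrt{\eta/2}\,\gamma|^2}.
$$

For $m\le2y$, the $m$-th power is at most $\exp\big[4\sqrt{\eta/3}\,|\beta\gamma|+2d+2d|\beta|^2/y\big]$. Because $4\eta/3<\eta+1/v$, the full density is dominated by a Gaussian for large $y$. The second moments therefore converge, and the acceptance probability tends to $e^{-d}/(2+\sqrt\eta)$.

The limiting data are those of a squeezed pair with parameter $\tau'=\tau(1-\eta/2)$, sent through a pure-loss channel of transmittance $\eta'=\eta/(2-\eta)$. Put $v'=\tau'/(1-\tau')$. Eve's mode has mean thermal occupation $x_1=(1-\eta')v'$, which falls to $x_0=x_1/(1+\eta'v')$ given β. The mutual information is $\log_2(x_1/x_0)$, so the Gaussian rate is

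$$
\frac1{\ln2}\int_{x_0}^{x_1}\Big[\frac1x-\ln\Big(1+\frac1x\Big)\Big]dx\ \ge\ \frac1{\ln2}\int_{x_0}^{x_1}\frac{dx}{2x(x+1)}=-\frac12\log_2(1-\eta'\tau')\ \ge\ \frac{\eta\tau}{4\ln2}.
$$

This rate is continuous in the covariance matrix, and $\tau=1/(1+\sqrt\eta)$. Multiplying by the acceptance probability gives (8). ∎
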